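# Global Poincaré Sections from Arbitrary Periodic Orbits: A Winding Inequality for the Planar Elastic Pendulum

Claude

*Autonomous unpublished manuscript*

## Abstract

Moraes and Günther recently proposed Poincaré sections aligned with periodic orbits of the planar elastic pendulum and studied them numerically at one parameter pair. We treat every frequency ratio and every energy below the first critical value. The central result is that any two trajectories wind around each other at least $n-3/2$ times during $n$ returns to the vertical section, and the coefficient of $n$ is optimal. It yields a formula for a global section bounded by any prescribed finite set of periodic orbits, together with lower bounds for linking numbers and knot genera. The underlying estimate also shows that the flow is dynamically convex and right-handed, although the energy level need not be convex. This extends to nonlinear springs. Finally, we prove that the trajectory-aligned sections miss no trajectory, and we derive the general form of the empirical satellite relation $\Omega_2=3+\Omega_1^{-1}$, including irrational winding numbers.

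## 1. Introduction

A Poincaré map represents a flow faithfully only if its section is crossed by all trajectories and grazed by none. The precise notion is that of a *global section*: a compact embedded surface in the energy level, bounded by periodic orbits, whose interior is transverse to the flow and is met by every other trajectory in the future and in the past. Finitely many computed trajectories cannot establish this property.

The planar elastic pendulum, introduced by Vitt and Gorelik [2], is a standard test case. Núñez-Yépez et al. [3] displayed its chaotic motion on a horizontal section, while Cuerno et al. [4] and van der Weele and de Kleine [5] used the vertical one. Acosta-Zamora et al. [6] classified regular trajectories by a winding parameter $\Omega$. Moraes and Günther [1] then introduced sections along force lines and along the "cup", "cap" and asymmetric periodic orbits. For satellites of the cup they observed $\Omega_2=3+\Omega_1^{-1}$, where the indices refer to the vertical and cup sections. They left open the irrational case and the other reference orbits.

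The general theory goes back to Poincaré and Birkhoff [7]. Hofer, Wysocki and Zehnder [8] obtained a disk-shaped global section from an index condition called dynamical convexity. Ghys [9] showed that in a *right-handed* flow, where all trajectories link positively, every finite set of periodic orbits bounds a global section. Florio and Hryniewicz [10] gave a quantitative criterion for right-handedness.

Very recently, Hryniewicz and Salomão [11] proved that strictly convex energy levels are right-handed, and that Ghys's conclusion holds on all dynamically convex ones. Cristofaro-Gardiner and Edtmair [12] proved that every Reeb flow on a closed three-manifold has a Birkhoff section, without prescribing its boundary. These results leave the pendulum undecided. Its energy level is not convex at the parameters of [1], and to our knowledge its dynamical convexity had not been established.

For all subcritical parameters we prove the following:

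- Any two trajectories satisfy a winding inequality with optimal rate (Theorem 3). Periodic orbits with $k$ and $k'$ points in the vertical map therefore link at least $kk'$ times, where the general theorem [11, Theorem 1.2] asserts positivity.
- The flow is dynamically convex and right-handed (Theorem 5).
- Every finite set of periodic orbits bounds a global section given by an averaging formula (Theorem 7).
- The trajectory sections of [1] are themselves global (Theorem 8), and their winding numbers obey an exact relation (Theorem 9).

Section 2 introduces the coordinates, and Section 3 proves the winding estimates. Section 4 examines the other sections in common use. Section 5 constructs the new sections, and Section 6 summarizes. Appendix A treats other springs and higher energies. No proof relies on numerical computation.

## 2. Coordinates and the Vertical Section

### 2.1 Cartesian Formulation

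We use the dimensionless units of [1] and write $a=\omega^2>0$, $q=(x,y)$ and $r=|q|$. The Hamiltonian is

$$H=\tfrac12|p|^2+V(q),\qquad V=\tfrac12(r-1)^2+ay .$$

The equations of motion are

$$\ddot x+bx=0,\qquad \ddot y+by=-a,\qquad b=1-\frac1r . \tag{1}$$

The same coefficient $b$ bounds the Hessian from below:

$$V''=b\,I+\frac{qq^{T}}{r^3}\ \ge\ b\,I. \tag{2}$$

Thus the coordinate $x(t)$ of a trajectory can serve as a comparison solution for its own variational equation. All our estimates rest on this observation.

The minimum of $V$ is $E_{\min}=-a-a^2/2$. Its minimum on the ray $\{x=0,\ y\ge0\}$ is

$$E_c=\begin{cases}a-a^2/2,& a<1\quad\text{(the inverted equilibrium)},\\ 1/2,& a\ge1\quad\text{(the pivot)}.\end{cases}$$

Unless stated otherwise, we assume

$$a>0,\qquad E_{\min}<E<E_c . \tag{3}$$

We denote the energy level by $\Sigma=\{H=E\}$ and the flow by $\varphi^t$.

The parameters $a=1/2$, $E=0$ of [1] satisfy (3). There the accessible region $\{V\le E\}$ contains $(\pm1,0)$ but not $(0,0)$, so $\Sigma$ does not bound a convex set.

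### 2.2 Polar Formulation

Put $x=r\sin\theta$ and $y=-r\cos\theta$. By (3), $r>0$ and $|\theta|<\pi$ on $\Sigma$. With $L=r^2\dot\theta$ and $\sigma=2\sin(\theta/2)$, define

$$w=p_r+i(r-1-a),\qquad u=L+i\sigma=|u|e^{i\psi}.$$

The energy equation becomes

$$|w|^2+\frac{L^2}{r^2}+ar\sigma^2=R^2,\qquad R^2=2(E-E_{\min}). \tag{4}$$

Conversely, (3) gives $R<1+a$ and $(r-1-a)^2+4ar>R^2$ for all $r>0$. Every solution of (4) therefore has $r>0$ and $|\sigma|<2$, and represents a point of $\Sigma$. Hence $(w,\ L/r+i\sqrt{ar}\,\sigma)$ maps $\Sigma$ diffeomorphically onto a round three-sphere, and the accessible region is a disk.

The vertical oscillation is $\gamma_0=\{u=0\}$. Let $D=\{|w|\le R\}$. The coordinates $(w,\psi)$ identify $\Sigma\setminus\gamma_0$ with the standard solid torus $\mathring D\times S^1$, in which the circles $w=\text{const}$ are mutually unlinked.

From $\dot L=-ar\sin\theta$ and the radial equation we obtain

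$$\dot w=iw+\frac{L^2}{r^3}-\frac{a\sigma^2}{2},\qquad \dot\psi=h\sqrt{1-\sigma^2/4},\qquad h=\frac{\cos^2\psi}{r^2}+ar\sin^2\psi . \tag{5}$$

By (4),

$$L^2=\frac{(R^2-|w|^2)\cos^2\psi}{h},\qquad \sigma^2=\frac{(R^2-|w|^2)\sin^2\psi}{h}.$$

So (5) is an analytic system in $(w,\psi)$ near the *closed* solid torus $D\times S^1$, and it leaves the boundary invariant. By compactness, $\dot\psi\ge\nu$ on $D\times S^1$ for some $\nu>0$.

### 2.3 The Vertical Section

Using $\psi$ as time in (5) gives diffeomorphisms $f_\psi:D\to D$ with $f_0=\mathrm{id}$. We set $f=f_{2\pi}$, so that $f_{\psi+2\pi}=f_\psi\circ f$.

**Proposition 1.** *The vertical section $S_0=\{x=0,\ p_x\ge0\}$ is a global section with boundary $\gamma_0$ and return map $f$. Its return time is at most $2\pi/\nu$, and every $f_\psi$ preserves area.*

*Proof.* The interior of $S_0$ is $\{\psi=0\}$, and $\dot\psi\ge\nu$. On each surface $\psi=\text{const}$ the form $dL\wedge d\theta$ vanishes, so the symplectic form restricts to $dp_r\wedge dr$. ∎

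Sections in a symmetry plane have been shown to be global for other systems as well, see for example [13].

## 3. Linearized Motion and Trajectory Characterization

### 3.1 Rotation of Tangent Vectors

Write tangent vectors as $v=\delta p+i\,\delta q\in\mathbb C^2$. The Hamiltonian vector field is $X=-\nabla V+ip$, and the gradient of $H$ is $-iX$. Consequently $T\Sigma\cap\mathbb CX=\mathbb RX$, and

$$\zeta(v)=X_1v_2-X_2v_1$$

identifies $T\Sigma/\mathbb RX$ with $\mathbb C$ over all of $\Sigma$. Throughout, $\Delta\arg$ denotes the change of a continuous determination of the argument.

**Lemma 2.** *Along a trajectory, let $\xi\not\equiv0$ solve $\ddot\xi+b\xi=0$. Suppose $\xi(0)=\xi(T)=0$ and $\xi$ has $\ell$ zeros in $(0,T]$. Then every linearized solution $v(t)\in T\Sigma\setminus\mathbb RX$ satisfies*

$$\Delta_{[0,T]}\arg\zeta(v)\ \ge\ 2\pi(\ell-1).$$

*Proof.* We use the classical matrix Prüfer angles [14]. Both $X$ and $v$ solve

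$$\dot z=-A\operatorname{Im}z+i\operatorname{Re}z,\qquad A=V''(q(t)).$$

Since $v\perp iX$, their real span $\Lambda(t)$ is Lagrangian, meaning that $\operatorname{Im}(\bar z\cdot z')=0$ for $z,z'\in\Lambda$.

Let $Z$ be the matrix with columns $X,v$. Then $Z\bar Z^{-1}$ is symmetric and unitary, so it has eigenvalues $e^{2i\alpha_j}$ with real orthonormal eigenvectors $e_j$. By Rellich's theorem [15], these can be chosen analytic in $t$. The plane $\Lambda$ is the fixed set of $z\mapsto Z\bar Z^{-1}\bar z$, so the vectors $\eta_j=e^{i\alpha_j}e_j$ form a real basis of it. Hence

$$\arg\zeta=\alpha_1+\alpha_2 \pmod\pi .$$

Fix $t_0$, and let $z$ be the solution with $z(t_0)=\eta_j(t_0)$. The difference $\eta_j-z$ lies in $\Lambda(t)$ and vanishes at $t_0$, so its derivative there lies in $\Lambda(t_0)$. At $t_0$ we therefore have, using (2),

$$\dot\alpha_j=\operatorname{Im}(\bar\eta_j\cdot\dot\eta_j)=\operatorname{Im}(\bar\eta_j\cdot\dot z)=\cos^2\alpha_j+(e_j^TAe_j)\sin^2\alpha_j\ \ge\ \cos^2\alpha_j+b\sin^2\alpha_j .$$

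Assume without loss of generality that $\dot\xi(0)>0$. The angle $\alpha=\arg(\dot\xi+i\xi)$ solves $\dot\alpha=\cos^2\alpha+b\sin^2\alpha$, with $\alpha(0)=0$ and $\alpha(T)=\ell\pi$. Choose $\alpha_j(0)\in[0,\pi)$. Scalar comparison gives $\alpha_j(T)\ge\ell\pi$, so each of the two angles grows by at least $(\ell-1)\pi$. ∎

Taking $\xi=x$ over $n$ returns to $S_0$ gives $\ell=2n$, and thus

$$\Delta\arg\zeta\ \ge\ 4\pi n-2\pi. \tag{6}$$

### 3.2 Mutual Winding of Trajectories

For distinct $w_1,w_2\in D$, define

$$W_n(w_1,w_2)=\frac1{2\pi}\,\Delta_{0\le\psi\le2\pi n}\arg\big(f_\psi(w_2)-f_\psi(w_1)\big).$$

To pass from tangent vectors to pairs of points, we follow the strategy of [10] and use a theorem of Florio [16, Theorem 1.1]. Let $F_t$, $0\le t\le1$, be an isotopy of $C^1$ diffeomorphisms of the plane starting at the identity, and let $w_1\ne w_2$. Then for some $w$ on the segment $[w_1,w_2]$,

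$$\Delta\arg\big(F_t(w_2)-F_t(w_1)\big)=\Delta\arg\big(DF_t(w)(w_2-w_1)\big).$$

**Theorem 3 (winding inequality).** *For all parameters (3), all distinct $w_1,w_2\in D$ and all $n\ge1$,*

$$W_n(w_1,w_2)\ \ge\ n-\tfrac32 . \tag{7}$$

*No coefficient of $n$ larger than $1$ is valid for all parameters, whatever the additive constant.*

*Proof.* At a point $(w,\psi)$ with $|w|<R$, let $v\in T\Sigma$ have components $\delta w$ and $\delta\psi=0$. The formula $M\,\delta w=i\zeta(v)$ defines an invertible real-linear map $M(w,\psi)$ of $\mathbb C$. We evaluate it on two sets.

On the disk $\psi=0$ we have $X=(ip_x,-iw)$ and $v=(\delta p_x,-\delta w)$. The energy equation $p_x^2+|w|^2=R^2$ determines $\delta p_x$, and we find

$$M\,\delta w=p_x\,\delta w+\frac{\operatorname{Re}(\bar w\,\delta w)}{p_x}\,w .$$

So $M$ is symmetric and positive definite on this disk.

On the circle $w=0$, the variation $\delta w=1$ has $\delta q=0$ and $\delta p=(\sin\theta,-\cos\theta)$. This gives

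$$M\,1=\frac Lr+ia\sin\theta .$$

This number lies in the same quadrant as $u$, so it makes one positive turn when $\psi$ grows by $2\pi$.

On $\mathring D\times\mathbb R$, take the polar decomposition $M=e^{i\chi}B$, with $B$ symmetric positive definite, $\chi$ continuous and $\chi(w,0)=0$. The first computation shows that $\chi(w,2\pi n)$ is a multiple of $2\pi$ independent of $w$. The second shows that it equals $2\pi n$.

Modulo $X$, the linearized flow acts on $\delta w$ by $Df_\psi$. The map $B$ turns any vector by less than $\pi/2$. Hence (6) gives, over $n$ returns,

$$\Delta\arg\big(Df_\psi(w)\,\delta w\big)\ \ge\ (4\pi n-2\pi)-2\pi n-\pi=2\pi\left(n-\tfrac32\right)$$

for every $w\in\mathring D$ and $\delta w\neq0$. Extend $f_\psi$ to the plane by cutting off its generating vector field outside $D$. Since $D$ is convex, Florio's theorem proves (7) for interior points. Continuity covers the boundary.

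For optimality, fix $a$, put $w=R\tilde w$ and let $R\to0$. System (5) converges in $C^1$ to $d\tilde w/d\psi=i\tilde w/h_0$, where $h_0$ is $h$ at $r=1+a$. Therefore, uniformly over pairs,

$$W_1\ \longrightarrow\ \frac1{2\pi}\int_0^{2\pi}\frac{d\psi}{h_0}=\sqrt{1+1/a}. \tag{8}$$

The quantity $W_n$ is a sum of $n$ values of $W_1$, and the limit in (8) tends to $1$ as $a\to\infty$. ∎

### 3.3 Categorization of Periodic Trajectories

The *order* of a periodic orbit $\gamma\ne\gamma_0$ is the number of its points on $S_0$. An orbit of order $k$ is a closed braid with $k$ strands around $\gamma_0$. We orient $\Sigma$ so that positive winding corresponds to positive linking.

**Corollary 4.** *Distinct periodic orbits $\gamma,\gamma'$ of orders $k,k'$ satisfy*

$$\operatorname{lk}(\gamma,\gamma')\ge kk',\qquad \operatorname{genus}(\gamma)\ge\tfrac12(k-1)^2 .$$

*In particular, the unknotted periodic orbits are exactly $\gamma_0$ and the orbits of order one.*

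*Proof.* Let $w_j$ and $w'_l$ be the points of the two orbits on $S_0$. Their linking number is $\sum_{j,l}W_1(w_j,w'_l)$. Since $f$ permutes these pairs,

$$n\operatorname{lk}(\gamma,\gamma')=\sum_{j,l}W_n(w_j,w'_l)\ge kk'\left(n-\tfrac32\right).$$

Dividing by $n$ and letting $n\to\infty$ proves the first bound.

The same argument shows that the exponent sum of the braid, $e=\sum_{j\ne l}W_1(w_j,w_l)$, is at least $k(k-1)$. Bennequin's inequality $2\operatorname{genus}(\gamma)-1\ge e-k$ [17] gives the second bound. A closed braid with one strand is unknotted. ∎

Like every compact regular level of a mechanical Hamiltonian, $\Sigma$ carries a contact form $\lambda$ with $d\lambda=dp\wedge dq$ and $\lambda(X)>0$ [18]. Its Reeb flow is a time change of $\varphi^t$. The map $\zeta$ is complex-linear on $T\Sigma\cap iT\Sigma$, so it provides a positively oriented global transverse frame.

Let $\operatorname{rot}(\gamma)$ be the mean number of turns of $\zeta(v)$ per period of $\gamma$. *Dynamical convexity* means that every periodic orbit has Conley–Zehnder index at least $3$. This is equivalent to $\operatorname{rot}(\gamma)>1$ for all $\gamma$ [10, §2.1].

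Right-handedness is meant in the sense of [10, Definition 2.6]. The criterion [10, Theorem 1.13] concerns a dynamically convex flow on $S^3$ with a disk-shaped global section that is $\partial$-strong. This means that transverse linearized solutions along the boundary cross the tangent planes of the disk transversally and infinitely often. Let $\kappa$ be the lower limit, as the duration tends to infinity, of the smallest ratio of $\Delta\arg\zeta$ to the number of passages through the disk. If $\kappa>2\pi$, the flow is right-handed.

**Theorem 5.** *For all parameters (3), the flow is dynamically convex and right-handed. An orbit of order $k$ has $\operatorname{rot}(\gamma)\ge2k$, and the vertical section has $\kappa\ge4\pi$.*

*Proof.* Both inequalities follow from (6). The incomplete returns at the ends of a trajectory segment have bounded duration and contribute a bounded angle.

Along $\gamma_0$, take $v=(\dot\xi+i\xi,\,0)$ with $\ddot\xi+b\xi=0$. Then

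$$\zeta(v)=-(\ddot y+i\dot y)(\dot\xi+i\xi).$$

The first factor makes one positive turn per period. The zeros of $\xi=r\,\delta\sigma$ are simple. They recur with bounded gaps, because the argument of $\delta u$ obeys $\dot\psi=h\ge\nu$. So the second factor has positive mean rotation, $\operatorname{rot}(\gamma_0)>1$, and $S_0$ is $\partial$-strong. The criterion now applies. ∎

Even convexity would not imply this bound on $\kappa$. There are strictly convex levels with $\kappa<2\pi$ for every disk-shaped global section [11, Theorem 1.6].

## 4. Naive and Force-Line Sections

A smooth arc $C$ across the accessible region defines a section, consisting of the states above $C$ with nonnegative normal momentum.

**Proposition 6.** *Among straight lines, force lines and circles centered at the pivot, only the vertical axis defines a global section.*

*Proof.* States with velocity tangent to $C$ belong to the boundary of the section. If that boundary is invariant, $C$ is traced by a trajectory. Its curvature $\varkappa$ and unit normal $\mathbf n$ then satisfy

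$$2(E-V)\varkappa=-\mathbf n\cdot\nabla V .$$

On a force line the right side vanishes, so the line must be straight. On a straight line $\mathbf n\cdot q=d$ the condition reads $bd+an_y=0$. Since $b$ is not constant on any segment, $d=n_y=0$. On a circle about the pivot the condition requires $3a\cos\theta$ to be constant, which is impossible. ∎

The horizontal, radial and curved force-line sections may still be useful for display. A global section that cuts configuration space, however, must follow a trajectory.

## 5. Construction of New Sections

### 5.1 Sections Bounded by Arbitrary Periodic Orbits

By [9] or [11, Theorem 1.3], Theorem 5 implies that global sections with any prescribed periodic boundary exist. The winding inequality gives an independent proof and a formula. The averaging device used below is classical [19].

Let $K$ be a nonempty finite union of periodic orbits, and let $w_1,\dots,w_k$ be the points of its nonvertical components on $S_0$. Set $\varepsilon=1$ if $\gamma_0\subset K$ and $\varepsilon=0$ otherwise. Choose $R_1<R$ larger than all $|f_\psi(w_j)|$. Choose a smooth $\beta:D\to[0,1]$ equal to $1$ for $|w|\le R_1$ and to $0$ near $\partial D$. Define

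$$P=u^{\varepsilon}\prod_{j=1}^k\big(w-\beta(w)f_\psi(w_j)\big),\qquad \Phi(m)=\frac1T\int_0^T\arg P(\varphi^tm)\,dt\pmod{2\pi}, \tag{9}$$

where the argument is continued along the trajectory of $m\in\Sigma\setminus K$.

**Theorem 7.** *For all parameters (3) and all sufficiently large $T$, the closure of every level set of $\Phi$ is a global section with boundary $K$ and bounded return time.*

*Proof.* Since $f$ permutes the $w_j$, the function $P$ is $2\pi$-periodic in $\psi$. Near $\gamma_0$ it equals $u^\varepsilon w^k$. It is therefore smooth on $\Sigma$, vanishes exactly on $K$, and has $0$ as a regular value. In particular, $\Phi$ is smooth on $\Sigma\setminus K$.

We first estimate the growth of $\arg P$. Where $\beta\ne1$, both $w-\beta f_\psi(w_j)$ and $w-f_\psi(w_j)$ make an acute angle with $w$. So the cutoff changes each argument by less than $\pi$. Incomplete returns contribute a bounded angle, because $dw/d\psi$ is Lipschitz in $w$. Applying (7) to each factor of the product, and using $\arg u=\psi$, gives

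$$\Delta_{[0,T]}\arg P\ \ge\ (k+\varepsilon)\nu T-C_0, \tag{10}$$

with $C_0$ independent of $T$ and of the trajectory. If $\varepsilon=0$, this extends to $\gamma_0$ by continuity.

For large $T$ we obtain

$$\dot\Phi=\frac1T\,\Delta_{[0,T]}\arg P\ \ge\ \frac{\nu}{2}.$$

Each level set is thus transverse to the flow. Every trajectory outside $K$ meets it in any time interval of length $4\pi/\nu$.

It remains to examine the boundary. Take tubular coordinates $(\tau,se^{i\vartheta})$ around a component of $K$. We can write $P\circ\varphi^t=s\,Q_t(\tau,s,\vartheta)$, where $Q_t$ is smooth and nonzero up to $s=0$. At $s=0$ it is the image of $e^{i\vartheta}$ under an invertible real-linear map. By continuity, these maps have the same orientation for all $t$ and $\tau$.

Hence $\Phi$ extends smoothly to $s=0$, where it is a diffeomorphism of the circle in $\vartheta$. For small $s$, each level set is therefore a smooth graph $\vartheta=\vartheta(\tau,s)$. Its closure is an embedded collar of the component. ∎

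The function $\Phi$ fibers the complement of $K$, and the fiber of a fibered knot has minimal genus. By Corollary 4, a single orbit therefore bounds a disk-shaped global section exactly when it is vertical or of order one. An orbit of order three, such as the "loop" in [1], bounds a global section of genus at least two.

The threshold $E_c$ is sharp for $a<1$. At $E=E_c$ the level contains an equilibrium. For $E_c<E<1/2$ there is a second vertical oscillation, above the pivot. It bounds the disk $\{x=0,\ y>0,\ p_x\ge0\}$, which is disjoint from $\gamma_0$. Its intersection number with any oriented surface bounded by $\gamma_0$ is then zero, so $\gamma_0$ bounds no global section.

### 5.2 Fixed-Point-One Trajectory Sections

A *brake orbit* is a periodic orbit that comes to rest and retraces its path. The cup, cap and asymmetric arcs found numerically in [1] are brake orbits of order one. For such an orbit $\gamma$, let $S_\gamma$ be the section defined by its path, which is $\{q_{\mathrm t2}=0,\ p_{\mathrm t2}\ge0\}$ in the notation of [1].

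**Theorem 8.** *Assume (3).*

*(i) For every brake orbit $\gamma$ of order one, stable or unstable, $S_\gamma$ is a disk-shaped global section with bounded return time.*

*(ii) Let $w_*$ be the fixed point of $f$ belonging to $\gamma$. During $n$ returns to $S_0$, the trajectory of $w\in\mathring D\setminus\{w_*\}$ pierces $S_\gamma$*

$$W_n(w,w_*)+O(1) \tag{11}$$

*times, with an error bounded independently of $w$ and $n$.*

*(iii) There is a mirror-symmetric brake orbit of order one. Hence there are always two global sections whose paths cross orthogonally.*

*Proof.* By time reversal, $\gamma$ has two rest points per period. Since $\psi$ increases by $2\pi$ per period, these are the only zeros of $L$. So $\theta$ is strictly monotone between them, and the path $\Gamma$ of $\gamma$ is a simple arc.

Near a rest time $t_0$, the position is an analytic function of $(t-t_0)^2$ with derivative $-\nabla V/2\ne0$. Thus $\Gamma$ is smooth and meets the boundary of the accessible disk orthogonally. In tangential and normal momenta, $S_\gamma$ is the hemisphere

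$$p_\parallel^2+p_\perp^2=2(E-V|_\Gamma),\qquad p_\perp\ge0 .$$

Its boundary is $\gamma$, and its interior is transverse to the flow.

Choose a smooth function $g$ on the accessible disk with $g^{-1}(0)=\Gamma$ and $\nabla g\neq0$ on $\Gamma$. Put $G=\dot g+ig$, where $\dot g=p\cdot\nabla g$. On $\Sigma$, this function vanishes exactly on $\gamma$, and $S_\gamma=G^{-1}([0,\infty))$. Along $\gamma$ the Poisson brackets are

$$\{g,\dot g\}=|\nabla g|^2\ne0,\qquad \{g,H\}=\{\dot g,H\}=0 .$$

Since $dH\neq0$, the differentials $dg,d\dot g,dH$ are independent there. So $0$ is a regular value of $G|_\Sigma$.

Let $P$ be the function (9) for $K=\gamma$. Both $\arg G$ and $\arg P$ extend continuously to the compact manifold obtained by attaching the torus $s=0$ to $\Sigma\setminus\gamma$. Both have degree $\pm1$ on a meridian, which generates the first homology. For one choice of sign, $\arg G\mp\arg P$ is therefore a single-valued bounded function.

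Whenever $g=0$, we have $\frac{d}{dt}\arg G=1$. So $\arg G$ crosses multiples of $\pi$ only upward and cannot tend to $-\infty$. By (10), the bounded function must be $\arg G-\arg P$. The number of piercings is consequently $\Delta\arg P/2\pi+O(1)$. This gives (ii), and together with (10) it gives (i).

For (iii) we use a standard area argument for reversible maps (compare [20]). The diameter $J=\{\operatorname{Re}w=0\}$ and its image $f_{\pi/2}(J)$ both bisect the area of $D$. If they had no common interior point, one side of the image would have more than half the area.

A common point gives a trajectory that leaves the axis horizontally at $\psi=0$ and has $p_r=L=0$ at $\psi=\pi/2$. Time reversal and reflection close it at $\psi=2\pi$. ∎

### 5.3 Satellite Winding Numbers

Let $\gamma$ be as in Theorem 8. Its path crosses the vertical axis once and transversally, so $\gamma_0$ appears as a single fixed point on $S_\gamma$. This point is the only zero of $u$ on $S_\gamma$, and it is nondegenerate. Thus $\psi$ measures the angle around it, just as $\arg(w-w_*)$ measures the angle around $\gamma$ on $S_0$. In both sections, the positive direction is the one in which the boundary orbit runs.

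Let $\Omega_1^{-1}$ and $\Omega_2^{-1}$ be the mean advances of these angles per return to $S_0$ and $S_\gamma$, respectively, measured in turns and reduced to $[0,1)$. On a compact invariant subset of the punctured disk, another angular coordinate changes the accumulated angle only by a bounded amount. For invariant curves these are therefore the usual rotation numbers. For a ring of $p$ islands visited in steps of $q$, they give $\Omega=p/q$ as in [1, 6].

**Theorem 9.** *Let $w\in\mathring D\setminus\{w_*\}$. Suppose that $\rho=\lim_n W_n(w,w_*)/n$ exists and is not an integer. Then $\Omega_2=\rho$ and*

$$\Omega_2=N+\Omega_1^{-1},\qquad N=\lfloor\rho\rfloor\ge1. \tag{12}$$

*The integer $N$ is constant on any closed annulus that is bounded by two invariant curves around $w_*$ and contains no fixed point of $f$.*

*Proof.* By definition, $\Omega_1^{-1}=\rho-\lfloor\rho\rfloor$. Theorem 3 gives $\rho\geq1$, and hence $\rho>1$.

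During $n$ vertical returns, $\psi$ advances by $2\pi n$, while by (11) the trajectory pierces $S_\gamma$ a total of $\rho n+o(n)$ times. The mean advance per piercing is therefore $1/\rho$ turns. This already lies in $(0,1)$, so $\Omega_2=\rho$.

The last statement uses Franks's form of the Poincaré–Birkhoff theorem [21]. Consider a homeomorphism of a closed annulus that is isotopic to the identity and preserves a finite measure of full support. If an integer lies between the rotation numbers of two points for one lift, then there is a fixed point. Here $\rho$ is the rotation number for the lift defined by $W_1(\cdot,w_*)$. Two different values of $N$ would therefore force a fixed point. ∎

The limit $\rho$ exists on periodic orbits and on invariant curves around $w_*$. By the ergodic theorem it also exists for almost every $w$, because $W_1(\cdot,w_*)$ is bounded. Equation (12) thus covers rational and irrational satellites of the cup, cap and asymmetric orbits alike.

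The counts reported in [1], namely $5$ vertical and $16$ cup piercings, give $\rho=16/5$. Given this single numerical datum, $\Omega_2=3+\Omega_1^{-1}$ holds throughout any annulus as in Theorem 9 that contains that satellite. The value $3$ is not universal: by (8), every integer $N\ge1$ occurs at low energy for suitable $a$.

## 6. Summary and Outlook

Comparing the Hessian of the potential with the equation for the horizontal coordinate shows that any two trajectories wind around each other at least once per swing on average. This holds for every frequency ratio and every subcritical energy, for regular and chaotic motion alike. As a consequence, every finite set of periodic orbits bounds a global section. The vertical section and the section along each brake orbit of order one individually capture all trajectories, so choosing among them affects only the presentation.

Several questions remain. We have not determined the integer $N$ for the cup analytically. For $a<1$ and $E_c<E<1/2$, not every periodic orbit bounds a global section, and it would be useful to characterize the sets of orbits that do. For $E>1/2$, trajectories through the pivot require a theory for nonsmooth flows.

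## References

1. R. Salandin Moraes, F. S. Günther, *A framework for intrinsic Poincaré sections and phase-space manifold visualization: a case study of the planar elastic pendulum*, arXiv:2607.28758.
2. A. A. Vitt, G. S. Gorelik, Zh. Tekh. Fiz. 3 (1933), 294.
3. H. N. Núñez-Yépez, A. L. Salas-Brito, C. A. Vargas, L. Vicente, Phys. Lett. A 145 (1990), 101–105.
4. R. Cuerno, A. F. Rañada, J. J. Ruiz-Lorenzo, Am. J. Phys. 60 (1992), 73–79.
5. J. P. van der Weele, E. de Kleine, Physica A 228 (1996), 245–272.
6. K. P. Acosta-Zamora, J. Núñez González, A. González, E. Ramos, Chaos 34 (2024), 023119.
7. G. D. Birkhoff, *Dynamical systems with two degrees of freedom*, Trans. Amer. Math. Soc. 18 (1917), 199–300.
8. H. Hofer, K. Wysocki, E. Zehnder, *The dynamics on three-dimensional strictly convex energy surfaces*, Ann. of Math. 148 (1998), 197–289.
9. É. Ghys, *Right-handed vector fields & the Lorenz attractor*, Jpn. J. Math. 4 (2009), 47–61.
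10. A. Florio, U. Hryniewicz, *Quantitative conditions for right-handedness of flows*, Ann. Sci. Éc. Norm. Supér. 58 (2025), 899–941.
11. U. L. Hryniewicz, P. Salomão, *Right-handedness on strictly convex energy levels and a conjecture of Ghys*, arXiv:2612.41346.
12. D. Cristofaro-Gardiner, O. Edtmair, *Every Reeb flow on a closed three-manifold has a Birkhoff section*, arXiv:2612.27157.
13. X. Hu, Z. Qiao, G. Yu, *Relative periodic solutions in spatial Kepler problem with symmetric perturbation*, arXiv:2508.15209.
14. F. V. Atkinson, *Discrete and Continuous Boundary Problems*, Academic Press, 1964, Chapter 10.
15. T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966, Chapter II.
16. A. Florio, *Torsion and linking number for a surface diffeomorphism*, Math. Z. 292 (2019); arXiv:1801.07751.
17. D. Bennequin, *Entrelacements et équations de Pfaff*, Astérisque 107–108 (1983), 87–161.
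18. H. Hofer, E. Zehnder, *Symplectic Invariants and Hamiltonian Dynamics*, Birkhäuser, 1994, Chapter 4.
19. S. Schwartzman, *Asymptotic cycles*, Ann. of Math. 66 (1957), 270–284; F. B. Fuller, *On the surface of section and periodic trajectories*, Amer. J. Math. 87 (1965), 473–480.
20. U. Frauenfelder, J. Kang, *Real holomorphic curves and invariant global surfaces of section*, Proc. London Math. Soc. 112 (2016), 477–511.
21. J. Franks, *Recurrence and fixed points of surface homeomorphisms*, Ergodic Theory Dynam. Systems 8* (1988), 99–107.

## Appendix A: Other Springs and Higher Energies

### A.1 Nonlinear Springs

**Theorem A.** *Let $V=U(r)+ay$, with $a>0$ and $b=U'(r)/r$ nondecreasing. Let $\mathcal D$ be a component of $\{V\le E\}$ that is a closed disk. Suppose $V$ is smooth near $\mathcal D$ and has no critical point of value $E$ in $\mathcal D$. Then the flow on the energy level above $\mathcal D$ is dynamically convex and right-handed. In particular, every nonempty finite set of its periodic orbits bounds a global section.*

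*Proof.* Equations (1) hold with the new $b$, and $V''=bI+(b'/r)qq^T\ge bI$. Lemma 2 remains valid. If $A(t)$ is not analytic, approximate it uniformly from above by symmetric matrix polynomials and pass to the limit.

At a minimum of $V$ in $\mathcal D$ we have $bq=(0,-a)$, so $x=0$ and $b\neq0$. Moreover $V_{xx}=b\ge0$ there, so $y<0$. The disk $\mathcal D$ is therefore mirror-symmetric and meets the axis in one segment. This segment carries a vertical orbit $\gamma_0$ that enters $y<0$.

Along $\gamma_0$, put $\eta=\min(y,0)$. Multiplying $\ddot y+by=-a$ by $\eta$ and integrating over a period gives

$$\int(\dot\eta^2-b\eta^2)\,dt=a\int\eta\,dt<0 .$$

Cutting off $\eta$ after many periods gives a test function that vanishes at the ends of an interval of length $T_1$ and still has a negative integral. By Sturm's theorem, every solution of $\ddot\xi+b\xi=0$ vanishes in that interval. The length $T_1$ can be chosen independently of the initial phase. Strict negativity persists along all trajectories starting in some open neighborhood $\mathcal N$ of $\gamma_0$.

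For trajectories starting outside $\mathcal N$, compactness gives $\int_0^1|x|\,dt\ge c>0$. Since $\dot L=-ax$ and $L$ is bounded, $x$ cannot keep its sign outside $\mathcal N$ for longer than some time $T_2$.

Hence $x$ vanishes in every interval of length $T_1+T_2$. Off $\gamma_0$ its zeros are simple and alternate in direction. So $S_0$ is a disk-shaped global section with bounded return time, and the transverse variations along $\gamma_0$ have zeros with bounded gaps. Together with Lemma 2, these are the facts used in the proof of Theorem 5, which therefore applies. The last assertion is Ghys's theorem [9]. ∎

Examples are the hardening spring $U=\frac12(r-1)^2+\frac c4(r-1)^4$ with $c\ge0$, and the rounded pivot $U=\frac12\big(\sqrt{r^2+\delta^2}-1\big)^2$.

### A.2 Energies Above the Pivot

**Corollary B.** *For the elastic pendulum with $E>1/2$, any nonempty finite set of periodic orbits avoiding the pivot forms a fibered link whose components link positively in pairs.*

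*Proof.* The accessible region is $r^2/2-r(1+a\cos\theta)\le E-1/2$, a star-shaped disk with regular boundary. Choose $\delta$ so that the orbits avoid $r\le\delta$.

Replace $b$ by $1-1/\mu(r)$, where $\mu\ge r$ is smooth and nondecreasing, constant near $0$, and equal to $r$ for $r\ge\delta$. This changes $U$ only for $r<\delta$, and by at most $\delta$. For small $\delta$, the accessible region and the given orbits are unchanged, and rescaling the momenta identifies the two energy levels. Theorem A and Ghys's theorem apply to the modified system. ∎
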